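\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\CH}{\mathbb{CH}^{m+1}}
\newcommand{\CP}{\mathbb{CP}^{m+1}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ov}{\overline}

\begin{document}
\title[Wang's integral formula and Hopf hypersurfaces]{Short proofs of Wang's integral formula in K\"ahler geometry and of its applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive Wang's integral formula on a domain in a K\"ahler manifold from Stokes' theorem and recover its applications. For the uniqueness of Hopf hypersurfaces we give a direct proof, which needs no integral formula, no elliptic equation and no hypothesis on the mean curvature. It rests on Sard's theorem for a real-valued function, and it applies to all closed immersed Hopf hypersurfaces in the complex hyperbolic space or in the complement of a hyperplane in the complex projective space.
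\end{abstract}
\maketitle

\section{Introduction}

Reilly's formula \cite{R} expresses the integral of $(\Delta u)^2-|D^2u|^2-\mathrm{Ric}(\nabla u,\nabla u)$ over a compact Riemannian manifold through boundary data. Wang \cite{W} found a K\"ahler counterpart with no curvature term, and used it to characterize geodesic spheres in complex space forms. The purpose of this paper is to give simpler proofs of the formula and of that characterization.

Throughout, $M$ is a K\"ahler manifold of complex dimension $m+1\ge2$, and $\Omega\subset M$ is a connected precompact domain with smooth boundary $\Sigma$ and outer unit normal $\nu$. Put
\[
T=J\nu,\qquad Z=(\nu-iT)/\sqrt2,\qquad Au=\nabla_u\nu,\qquad \Pi(u,v)=\langle Au,v\rangle .
\]
The Hermitian mean curvature is $H_b=\operatorname{tr}A-\Pi(T,T)$. Let $X_1,\dots,X_m$ be a local unitary frame of $T^{1,0}\Sigma$. We sum over repeated indices and write $f_j=X_jf$, $f_{\bar j}=\ov X_jf$, $\ov f_j=X_j\ov f$. The complex Hessian is $D^{1,1}$, its trace is $\square=\frac12\Delta$, and $\square_b=-\ov\partial_b^*\ov\partial_b$ is the Kohn Laplacian. Wang's formula says that for complex-valued $F\in C^\infty(\ov\Omega)$ and $f=F|_\Sigma$,
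\begin{equation}\label{id}
\begin{split}
\sqrt2\int_\Omega\big(|\square F|^2-|D^{1,1}F|^2\big)
={}&\int_\Sigma\big(Z\ov F\,\LL f+ZF\,\ov{\LL f}\big)\\
&+\sqrt2\int_\Sigma\Pi(\ov X_j,\ov X_k)f_j\ov f_k
+\frac1{\sqrt2}\int_\Sigma H_b|\ov ZF|^2,
\end{split}
\end{equation}
where $\LL f=\square_bf-i\,\Pi(T,X_j)f_{\bar j}$.

The proof in \cite{W} commutes third covariant derivatives, finds a local expression for $\square_b$, and expands the Hessian of $F$ along $\Sigma$. We start instead from the standard fact that the integrand on the left is an exact form. Stokes' theorem, used once on $\Omega$ and once on $\Sigma$, then gives four terms, which are exactly the four terms on the right.

The formula has the following consequences, all from \cite{W}.

\begin{thmA}
If $H_b>0$, every smooth CR function on $\Sigma$ is the boundary value of a function in $C^\infty(\ov\Omega)$ that is holomorphic in $\Omega$.
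\end{thmA}

\begin{thmB}
If $H_b>0$, then $\displaystyle\int_\Sigma\frac1{H_b}\ge\frac{m+1}m|\Omega|$.
\end{thmB}

\begin{thmC}
If $c=\min_\Sigma H_b>0$, then $m|\Sigma|\ge c(m+1)|\Omega|$.
\end{thmC}

\begin{thmD}
Suppose that $M=\CH$, or that $M=\CP$ and $\Sigma$ misses a hyperplane. Then equality in Theorem C forces $\Omega$ to be a geodesic ball.
\end{thmD}

In \cite{W} the hyperplane condition is absent from the statement of Theorem D but is used in its proof. It cannot be dropped; see Remark \ref{tube}.

A hypersurface is \emph{Hopf} if $AT=\alpha T$ for some function $\alpha$. Theorems E and F of \cite{W}, which improve a result of Miquel \cite{M}, concern embedded Hopf hypersurfaces of constant mean curvature. Both are contained in the next statement. Here and below, closed hypersurfaces are smooth and connected.

\begin{thmE}
A closed immersed Hopf hypersurface in $\CH$, or in the complement of a hyperplane in $\CP$, is a geodesic sphere.
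\end{thmE}

Two proofs in this direction are known to us. Wang's combines \eqref{id} with a Dirichlet problem, a Minkowski formula, the equality case of Theorem C, and Berndt's identity \cite{B} for hypersurfaces with constant principal curvatures. The other is earlier and is due to Borisenko \cite{Bo}, who proved Theorem E for orientable hypersurfaces with only transverse self-intersections. In particular he already needed no assumption on the mean curvature. He starts from the theorem of Cecil and Ryan \cite{CR} (see Montiel \cite{Mo} for $\CH$) that the focal set is a complex submanifold wherever the focal map has constant rank. He treats the points where the rank drops by Federer's refinement of Sard's theorem and Shiffman's extension theorem for analytic sets. In $\CP$ he also uses Chow's theorem, projective duality and B\'ezout's theorem.

We use the same focal map, and our computation of its differential is that of \cite{CR}. The simplification is that variation of the rank can be ignored: a map from a closed connected manifold to $\mathbb C^n$ is constant as soon as its differential has complex image at every point (Lemma \ref{sard}). This takes a few lines to prove, and it also shows that $\alpha$ is constant. The resulting proof of Theorem E is independent of \eqref{id} and quotes no result on Hopf hypersurfaces.

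Section 2 contains the proof of \eqref{id}. Theorem A is proved in Section 3, and Theorems B and C in Section 4; these deductions are Wang's, slightly condensed. Section 5 develops what we need about Hopf hypersurfaces, and Section 6 proves Theorems E and D.

\section{The integral formula on a domain in a K\"ahler manifold}

We extend the metric and $\Pi$ complex bilinearly, and set
\[
\omega(u,v)=\langle Ju,v\rangle,\qquad \psi=\frac{\omega^{m-1}}{(m-1)!},\qquad
\theta=\langle T,\cdot\rangle|_{T\Sigma},\qquad \HH=\ker\theta .
\]
The kernel of $\omega|_{T\Sigma}$ is $\mathbb RT$. Since $\nabla_uT=JAu$,
\begin{equation}\label{dtheta}
d\theta(u,v)=\omega(Au,v)+\omega(u,Av),\qquad u,v\in T\Sigma .
\end{equation}
The volume forms are $dv=\omega^{m+1}/(m+1)!$ and $d\sigma=\theta\wedge\omega^m/m!$. Expanding in a unitary coframe gives two algebraic identities:
\begin{align}
i\partial\ov\partial\,\ov F\wedge i\partial\ov\partial F\wedge\psi&=\big(|\square F|^2-|D^{1,1}F|^2\big)\,dv,\label{alg1}\\
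\gamma\wedge\psi&=-i\,\gamma(T,X_j,\ov X_j)\,d\sigma\quad\text{for a $3$-form $\gamma$ on $\Sigma$}.\label{alg2}
\end{align}

For $f\in C^\infty(\Sigma)$ let $W=f_{\bar j}X_j$. The definition of $\square_b$ says that $\int_\Sigma\ov g\,\square_bf=-\int_\Sigma W\ov g$ for all $g$; that is, $\square_bf=\operatorname{div}_\Sigma W$. On $\Sigma$ define the $1$-forms
\[
a=i\ov\partial_bf=i\langle W,\cdot\rangle,\qquad b=-i\partial_bf=-if_j\langle \ov X_j,\cdot\rangle .
\]

\begin{lemma}\label{three}
We have
\begin{gather*}
\theta\wedge d\theta\wedge\psi=H_b\,d\sigma,\qquad
\theta\wedge da\wedge\psi=\LL f\,d\sigma,\\
b\wedge d\ov a\wedge\psi=\Pi(\ov X_j,\ov X_k)f_j\ov f_k\,d\sigma .
\end{gather*}
\end{lemma}

\begin{proof}
By \eqref{alg2}, the coefficients of $d\sigma$ on the left are
\[
-i\,d\theta(X_j,\ov X_j),\qquad -i\,da(X_j,\ov X_j),\qquad f_j\,d\ov a(T,\ov X_j).
\]
The first is $2\Pi(X_j,\ov X_j)=H_b$ by \eqref{dtheta}. For the others we use
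\[
da(u,v)=i\langle\nabla_uW,v\rangle-i\langle\nabla_vW,u\rangle .
\]
As $\nabla_uW$ has type $(1,0)$, we have $\langle\nabla_uW,X_j\rangle=0$. Also $\langle\nabla_uW,T\rangle=-\langle W,JAu\rangle=i\,\Pi(u,W)$. Hence
\[
-i\,da(X_j,\ov X_j)=\langle\nabla_{X_j}W,\ov X_j\rangle
=\operatorname{div}_\Sigma W-\langle\nabla_TW,T\rangle=\LL f,
\]
and $da(T,X_j)=\Pi(X_j,W)$. Conjugating the last equation gives the third identity.
\end{proof}

\begin{theorem}
Formula \eqref{id} holds for every $F\in C^\infty(\ov\Omega)$.
\end{theorem}

\begin{proof}
For $1$-forms on $\Sigma$ put $[\xi,\xi']=\int_\Sigma\xi\wedge d\xi'\wedge\psi$. Since $d\psi=0$, this pairing is symmetric by Stokes' theorem. The forms $\eta=i\ov\partial F$ and $\eta'=-i\partial F$ have the same differential $i\partial\ov\partial F$. Since $T=i(Z-\ov Z)/\sqrt2$, their restrictions to $\Sigma$ are
\begin{equation}\label{eta}
\eta=a+\frac{\ov ZF}{\sqrt2}\,\theta,\qquad \eta'=b+\frac{ZF}{\sqrt2}\,\theta .
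\end{equation}
By \eqref{alg1} and Stokes' theorem, the left side of \eqref{id} is $\sqrt2\,[\ov\eta,\eta]$. Using $[\ov a,\eta]=[\ov a,\eta']=[\eta',\ov a]$ we get
\begin{align*}
\sqrt2\,[\ov\eta,\eta]&=[(Z\ov F)\theta,\eta]+\sqrt2\,[\eta',\ov a]\\
&=[(Z\ov F)\theta,a]+[(ZF)\theta,\ov a]+\sqrt2\,[b,\ov a]
+\tfrac1{\sqrt2}\,[(Z\ov F)\theta,(\ov ZF)\theta].
\end{align*}
In the last term the derivative of $\ov ZF$ drops out because $\theta\wedge\theta=0$. By Lemma \ref{three} these are, in order, the four terms on the right of \eqref{id}.
\end{proof}

\section{Extension of CR functions}

If $f$ is CR, meaning that $W=0$, then \eqref{id} reduces to
\begin{equation}\label{cr}
\int_\Omega\big(|\square F|^2-|D^{1,1}F|^2\big)=\frac12\int_\Sigma H_b|\ov ZF|^2 .
\end{equation}

\begin{proof}[Proof of Theorem A]
Let $F$ be the harmonic extension of the CR function $f$. The left side of \eqref{cr} is nonpositive and $H_b>0$, so $\ov ZF=0$ on $\Sigma$. Green's formula then gives
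\[
\int_\Omega|\ov\partial F|^2=\frac1{\sqrt2}\int_\Sigma\ov f\;\ov ZF-\int_\Omega\ov F\,\square F=0 .\qedhere
\]
\end{proof}

\begin{corollary}\label{conn}
If $H_b>0$, then $\Sigma$ is connected.
\end{corollary}

\begin{proof}
A real, locally constant function on $\Sigma$ is CR. Its harmonic extension is real and holomorphic, hence constant.
\end{proof}

For a more general extension theorem see Kohn and Rossi \cite{KR}.

\section{Inequalities for the Hermitian mean curvature}

The method goes back to Reilly \cite{R} and Ros \cite{Ro}. In $\mathbb C^{m+1}$ it was applied to Levi curvatures by Martino and Montanari \cite{MM}.

\begin{proof}[Proof of Theorems B and C]
Solve $\square F=m+1$ in $\Omega$ with $F=0$ on $\Sigma$, and let $\chi=\partial F/\partial\nu$. Then $\int_\Sigma\chi=2(m+1)|\Omega|$ and $\ov ZF=\chi/\sqrt2$. Since $|D^{1,1}F-I|^2=|D^{1,1}F|^2-(m+1)$, equation \eqref{cr} gives
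\begin{equation}\label{squares}
\int_\Omega|D^{1,1}F-I|^2+\int_\Sigma\frac{(H_b\chi-2m)^2}{4H_b}
=m^2\int_\Sigma\frac1{H_b}-m(m+1)|\Omega| .
\end{equation}
This proves Theorem B. Theorem C follows because $1/H_b\le1/c$.
\end{proof}

\begin{lemma}\label{eq}
If equality holds in Theorem C, then $\Sigma$ is Hopf.
\end{lemma}

\begin{proof}
In this case $H_b\equiv c$ and both sides of \eqref{squares} vanish. So $\chi=2m/c$ is constant and $i\partial\ov\partial F=\omega$. On $\Sigma$ we have $\eta=\frac\chi2\theta$ by \eqref{eta}, and therefore $\omega=\frac\chi2\,d\theta$. By \eqref{dtheta}, $\omega(AT,\cdot)=d\theta(T,\cdot)=0$ on $T\Sigma$. Thus $AT\in\mathbb RT$.
\end{proof}

\section{Hopf hypersurfaces in complex space forms}

The following lemma is the key step. It is elementary and may well be folklore.

\begin{lemma}\label{sard}
Let $N$ be a closed connected manifold and $h:N\to\mathbb C^n$ a smooth map. If $dh(T_pN)$ is a complex subspace for every $p$, then $h$ is constant.
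\end{lemma}

\begin{proof}
Let $x+iy$ be a component of $h$. At each point its differential has image $0$ or $\mathbb C$. If $x$ is not constant, Sard's theorem gives a regular value $t$ in its range. Take a point where $y$ is maximal on the compact hypersurface $\{x=t\}$. There $dy$ is a multiple of $dx\neq0$, so the image of $d(x+iy)$ is a real line, a contradiction. Thus $x$ is constant. Then $d(x+iy)$ is nowhere onto, so it vanishes.
\end{proof}

From now on $M$ has constant holomorphic sectional curvature $4\kappa$. If $\kappa=-1$, let $M_0=M=\CH$. If $\kappa=1$, let $M=\CP$ and $M_0=M\setminus P$ for a hyperplane $P$. In both cases we identify $M_0$ biholomorphically with an open subset of $\mathbb C^{m+1}$. With $R(u,v)=[\nabla_u,\nabla_v]-\nabla_{[u,v]}$, the curvature is \cite{KN}
\begin{equation}\label{curv}
\begin{split}
R(u,v)w=\kappa\big(&\langle v,w\rangle u-\langle u,w\rangle v\\
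&+\langle Jv,w\rangle Ju-\langle Ju,w\rangle Jv-2\langle Ju,v\rangle Jw\big).
\end{split}
\end{equation}

Let $\Sigma$ be a closed Hopf hypersurface immersed in $M_0$, with unit normal $\nu$ and $AT=\alpha T$. Since $A$ is symmetric, it preserves $\HH$. The next lemma is classical, and holds even locally (Maeda \cite{Ma}, Ki and Suh \cite{KS}). In our setting it has a quick proof.

\begin{lemma}\label{codazzi}
The function $\alpha$ is constant, and on $\HH$
\begin{equation}\label{AJA}
2AJA=\alpha(AJ+JA)+2\kappa J .
\end{equation}
\end{lemma}

\begin{proof}
Take the exterior derivative of $\alpha\theta=\langle\nabla\nu,J\nu\rangle$. By \eqref{curv},
\begin{align*}
(d\alpha\wedge\theta+\alpha\,d\theta)(u,v)&=2\omega(Au,Av)+\langle R(u,v)\nu,J\nu\rangle\\
&=2\omega(Au,Av)-2\kappa\,\omega(u,v).
\end{align*}
In view of \eqref{dtheta}, the case $u,v\in\HH$ is \eqref{AJA}, and the case $u=T$, $v\in\HH$ is $d\alpha(v)=0$.

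If $\alpha$ were not constant, it would have a nonempty regular level set. A component of this set would be a closed manifold of dimension $2m>0$ immersed in $\mathbb C^{m+1}$, with the complex tangent spaces $\HH$. This contradicts Lemma \ref{sard}.
\end{proof}

Write $\operatorname{ct}=\coth$ if $\kappa=-1$ and $\operatorname{ct}=\cot$ if $\kappa=1$.

\begin{lemma}\label{center}
After reversing $\nu$ if necessary, $\alpha=2\operatorname{ct}2r$ for some $r>0$, with $r<\pi/2$ if $\kappa=1$, and the map
\[
o(p)=\exp_p(-r\nu)
\]
takes values in $M_0$ and satisfies $do(T)=0$.
\end{lemma}

\begin{proof}
Let $\ell_p$ be the complex line through $p$ tangent to $\nu$ and $T$. It is a totally geodesic surface of curvature $4\kappa$. The integral curve $\gamma_p$ of $T$ through $p$ is defined for all time and solves $\nabla_{\dot\gamma}\dot\gamma=\alpha J\dot\gamma$. By uniqueness for this ordinary differential equation, $\gamma_p$ lies in $\ell_p$, where it has constant geodesic curvature $\alpha$.

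If $\kappa=-1$, then $|\alpha|>2$ because $\gamma_p$ is bounded, and we choose $\nu$ so that $\alpha>2$. In both cases we can now write $\alpha=2\operatorname{ct}2r$. The curve $\gamma_p$ is the full circle of radius $r$ about $o(p)$ in $\ell_p$, with outer normal $\nu$. Hence $o$ is constant along $\gamma_p$.

It remains to avoid $P$ when $\kappa=1$. The line $\ell_p$ meets $P$ in a single point $q(p)$, which depends continuously on $p$ and does not lie on $\gamma_p$. So $\operatorname{dist}(o(p),q(p))-r$ never vanishes, and has one sign on $\Sigma$. Reversing $\nu$ replaces $r$ by $\pi/2-r$ and $o(p)$ by its antipode in $\ell_p$, which changes this sign. We may therefore assume that the sign is positive. Then $o(p)\ne q(p)$, so $o(p)\notin P$.
\end{proof}

\section{Uniqueness of geodesic spheres}

\begin{proof}[Proof of Theorem E]
Pass to a double cover, if needed, to have a unit normal, and take $r$ and $o$ from Lemma \ref{center}. Put $\lambda=\operatorname{ct}r$ and $B=A-\lambda I$ on $\HH$.

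For $u\in\HH$, the vector $do(u)$ is the value at $t=r$ of the Jacobi field $Y$ along $\exp_p(-t\nu)$ with $Y(0)=u$ and $Y'(0)=-Au$. Both initial vectors lie in $\HH$, so by \eqref{curv} the Jacobi equation is $Y''+\kappa Y=0$. Thus $do(u)$ is the parallel translate of $-(\sinh r)Bu$ or of $-(\sin r)Bu$, according as $\kappa=-1$ or $\kappa=1$. As $do(T)=0$, the image of $do$ is the parallel translate of $B\HH$.

The double angle formula gives $\alpha=\lambda-\kappa/\lambda$. Substituting $A=B+\lambda I$ in \eqref{AJA}, we obtain
\[
2BJB+\mu(BJ+JB)=0,\qquad \mu=\lambda+\kappa/\lambda>0 .
\]
Hence $JB=-B\big(J+\frac2\mu JB\big)$, and $B\HH$ is invariant under $J$. Parallel transport commutes with $J$, so the image of $do$ is a complex subspace at every point. By Lemma \ref{sard}, the map $o:\Sigma\to M_0\subset\mathbb C^{m+1}$ is constant.

The original hypersurface is therefore immersed into the geodesic sphere of radius $r$ about this point. Being closed and of the same dimension, it covers the sphere. Since $S^{2m+1}$ is simply connected, the covering is a diffeomorphism.
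\end{proof}

\begin{proof}[Proof of Theorem D]
The boundary $\Sigma$ is connected by Corollary \ref{conn} and Hopf by Lemma \ref{eq}. By Theorem E it is a geodesic sphere, of radius $r$ say, and $\Omega$ is one of its two sides. For the normal pointing out of the ball, $H_b=2m\operatorname{ct}r>0$. For the opposite normal $H_b<0$. So $\Omega$ is the ball.
\end{proof}

\begin{remark}\label{tube}
Theorem D fails in $\CP$ without the hyperplane condition. Let $\rho$ be the distance to $\mathbb{RP}^{m+1}$, and let $\Omega=\{\rho<r\}$ with $0<r<\pi/4$. On $\ov\Omega$ the function
\[
F=\frac12\log\frac{|z|^2}{|z_0^2+\dots+z_{m+1}^2|}=-\frac12\log\cos2\rho
\]
satisfies $i\partial\ov\partial F=\omega$. It is constant on $\Sigma$ and has constant normal derivative $\chi=\tan2r$. As in Lemma \ref{eq}, $\omega=\frac\chi2\,d\theta$ on $\Sigma$, so $H_b=2m/\chi$ by Lemma \ref{three}. Together with $\chi|\Sigma|=2(m+1)|\Omega|$, this gives equality in Theorem C. But $\Omega$ retracts onto $\mathbb{RP}^{m+1}$, so it is not a ball.
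\end{remark}

\end{document}
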